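\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\def\vph{\varphi}
\def\pich{\pi_{\mathrm{ch}}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\dep{\mathrm{depth}}

\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{ques}[lem]{Question}
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Nonrepetitive List-coloring of\\ Trees with Large Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coloring of a graph is \emph{nonrepetitive} if no path has the same sequence
of colors on its first half as on its second half. Kozik and Micek proved that
every tree with maximum degree $\Delta$ can be colored nonrepetitively from
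arbitrary lists of size $O_\epsilon(\Delta^{1+\epsilon})$, while Fiorenzi,
Ochem, Ossona de Mendez, and Zhu found trees that need lists of size
$\Omega(\log\Delta/\log\log\Delta)$. We close this exponential gap: the largest
Thue choice number of a tree with maximum degree $\Delta$ is
$(1+o(1))\log\Delta/\log\log\Delta$. The upper bound comes from a more general
theorem about the words that appear on the descending paths of a rooted tree.
Its proof applies Rosenfeld counting to a system of randomly chosen constraints.

The general theorem also shows that, for each exponent $\alpha$ with
$3/2<\alpha<2$, the list size needed to avoid $\alpha$-powers on all trees with
maximum degree $\Delta$ is $\Theta(\log\Delta)$.
\end{abstract}

\section{Introduction}

Extending the work of Thue~\cite{Thue} on square-free words, Alon, Grytczuk,
Ha\l uszczak, and Riordan~\cite{AGHR} introduced nonrepetitive coloring of
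graphs. Let $\vph$ be a coloring of the vertices of a graph.\footnote{All graphs
are finite, $\log$ is the natural logarithm, and $[n]:=\{1,\ldots,n\}$.}
The \emph{word} of a path $v_1\cdots v_s$ is $\vph(v_1)\cdots\vph(v_s)$.
A word $w_1\cdots w_s$ has \emph{period} $n$ if $w_i=w_{i+n}$ whenever
$1\le i\le s-n$, and it is a \emph{square} if also $s=2n>0$. The coloring is
\emph{nonrepetitive} if no path has a square as its word.

An \emph{$\ell$-assignment} $L$ gives each vertex $v$ a set $L(v)$ of at least
$\ell$ colors, and an \emph{$L$-coloring} picks the color of each $v$ from
$L(v)$. The \emph{Thue choice number} $\pich(G)$ is the least integer $\ell$
such that $G$ has a nonrepetitive $L$-coloring for every $\ell$-assignment $L$.
Paths have Thue choice number at most $4$~\cite{GPZ}; for lists of size $3$, see
the recent preprint~\cite{R3}. Dujmovi\'c, Joret, Kozik, and Wood~\cite{DJKW}
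proved that $\pich(G)\le(1+o(1))\Delta^2$ when $G$ has maximum degree $\Delta$.

For trees, lists change the problem completely. Every tree has a nonrepetitive
coloring with $4$ colors~\cite{BGKNP}, in which the color of a vertex depends
only on its distance from a root. However, Fiorenzi, Ochem, Ossona de Mendez,
and Zhu~\cite{FOOZ} constructed trees $T$ with maximum degree $\Delta$ and
$\pich(T)=\Omega(\log\Delta/\log\log\Delta)$. In the other direction, Kozik and
Micek~\cite{KM} proved that $\pich(T)=O_\epsilon(\Delta^{1+\epsilon})$ for every
$\epsilon>0$. As far as we know, the exponential gap between these bounds has
not been narrowed since. (See~\cite{GJKM} for trees of bounded pathwidth,
and~\cite{Wood} for a survey.) So the following question was left open.

\begin{ques}[see \cite{FOOZ,KM}]\label{question}
How large can the Thue choice number of a tree with maximum degree $\Delta$ be?
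\end{ques}

We answer Question~\ref{question} asymptotically, including the leading
constant. Throughout, let
$$\lambda:=\frac{\log\Delta}{\log\log\Delta}.$$

\begin{theorem}\label{main}
Fix $\epsilon$ with $0<\epsilon\le1$, and let $\Delta$ be sufficiently large.
If $T$ is a tree with maximum degree at most $\Delta$ and $L$ is a
$(1+\epsilon)\lambda$-assignment for $T$, then $T$ has at least
$(\epsilon\lambda/4)^{|V(T)|}$ nonrepetitive $L$-colorings.
\end{theorem}

The lower bound of the same order is due to~\cite{FOOZ}, as is the idea of
placing all possible lists below each vertex. Since we need the constant, we
include a short proof.

\begin{prop}\label{lower}
For each positive integer $\ell$, some tree $T$ with maximum degree at most
$(120\ell)^\ell$ has $\pich(T)>\ell$.
\end{prop}

\begin{proof}
Define a rooted tree $T(N,\ell,H)$ with lists as follows. The root has list
$[\ell]$. Each vertex at distance less than $H$ from the root has, for each
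$\ell$-subset $S$ of $[N]$, one \emph{left} child and one \emph{right} child
with list $S$. Fix any coloring from these lists. At each non-leaf vertex, fewer
than $\ell$ colors of $[N]$ are missing from the left children, and likewise
from the right children. To \emph{trace} a word to the left from a vertex, we
repeatedly move to the first left child (in a fixed order) whose color is the
next letter. Tracing to the right is analogous. For a uniformly random word in
$[N]^j$, tracing from a given vertex with at least $j$ levels below it fails
with probability at most $j\ell/N$.

Let $n:=2\ell$, $N:=20\ell^2$, and $T:=T(N,\ell,n+1)$. The maximum degree is
$2\binom N\ell+1\le(120\ell)^\ell$. Choose $w_1\cdots w_n\in[N]^n$ uniformly,
and trace it to the left from the root, obtaining $v_1,v_2,\ldots$. This fails
with probability at most $1/10$, and two letters coincide with probability at
most $1/10$. Call $i\in[n]$ \emph{bad} if $v_i$ exists but
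$w_nw_{n-1}\cdots w_{i+1}$ cannot be traced to the right from $v_i$. Since $v_i$
depends only on $w_1,\ldots,w_i$, each index is bad with probability at most
$1/10$. By Markov's inequality, at least $\ell$ indices are bad with probability
at most $1/5$.

So we can choose the word such that its letters are distinct, $v_n$ exists, and
some set $I$ of $\ell$ indices contains no bad index. Let $y$ be a child of
$v_n$ with list $\{w_i:i\in I\}$, and say $y$ has color $w_i$. Ascend the path
traced to the right from $v_i$, and continue along $v_i,\ldots,v_n,y$. The word
of this path is $w_{i+1}\cdots w_nw_i\,w_{i+1}\cdots w_nw_i$, which is a square.
\end{proof}

When $\Delta$ is large, $120\lambda\le\log\Delta$, so
$(120\lambda)^\lambda\le\Delta$. Thus Proposition~\ref{lower} applies with
$\ell=\lfloor\lambda\rfloor$, and with Theorem~\ref{main} it gives the
following.

\begin{cor}
The maximum of $\pich(T)$ over all trees $T$ with maximum degree at most
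$\Delta$ is $(1+o(1))\log\Delta/\log\log\Delta$.
\end{cor}

We deduce Theorem~\ref{main} from a more general statement about rooted trees.
Each vertex counts as its own descendant. A path is \emph{descending} if each
vertex after the first is a child of the preceding one. Given a coloring, a
\emph{mirror pair of length $t$} consists of two descending paths, each with $t$
vertices, whose words are reverses of each other. Its \emph{reach} is the least
$R$ such that, for some vertex $v$, both paths consist of descendants of $v$ at
distance at most $R$ from $v$.

\begin{theorem}\label{general}
For every $\epsilon>0$, there exists $m_0$ with the following property. Let
$m,\Delta,\gamma,\ell$ be positive integers with $m\ge m_0$ and
$$\ell\ge(1+\epsilon)\left(\frac{\log\Delta}{\log m}+3m+\gamma\right).$$
If $T$ is a rooted tree in which each vertex has at most $\Delta$ children, and
$L$ is an $\ell$-assignment for $T$, then at least $\gamma^{|V(T)|}$
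$L$-colorings satisfy both of the following.
\begin{itemize}
\item[(a)] For all positive integers $n,k$ with $n\le mk$, no descending path
with $n+k$ vertices has a word with period $n$.
\item[(b)] For all $t\ge m$, no mirror pair of length $t$ has reach at most $t^2$.
\end{itemize}
\end{theorem}

Kozik and Micek~\cite{KM} showed that (a) alone can be achieved with lists whose
size is independent of $\Delta$. The new point is that (b) can be achieved at
the same time with such short lists.

Our last result concerns other exponents. An \emph{$\alpha$-power} is a word
that, for some $n\ge1$, has period $n$ and length at least $\alpha n$. Let
$f_\alpha(\Delta)$ be the least $\ell$ such that every tree with maximum degree
at most $\Delta$ can be colored from every $\ell$-assignment with no path having
an $\alpha$-power as its word. Stars show that $f_{3/2}(\Delta)>\Delta$, whereas
$f_3(\Delta)$ is bounded~\cite{KM}. Without lists, a bounded number of colors
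suffices for every $\alpha>3/2$~\cite{OV}.

\begin{theorem}\label{fractional}
For each fixed $\alpha$ with $3/2<\alpha<2$, we have
$f_\alpha(\Delta)=\Theta(\log\Delta)$.
\end{theorem}

In Section~\ref{sec-count} we prove a counting lemma, and from it we derive
Theorems~\ref{main} and~\ref{general}, assuming one lemma on mirror pairs. That
lemma is proved in Section~\ref{sec-mirror}. Section~\ref{sec-frac} contains the
proof of Theorem~\ref{fractional}.

\section{Proof of Theorems~\ref{main} and~\ref{general}}\label{sec-count}

Our tool is the counting method of Rosenfeld~\cite{R1} and of Wanless and
Wood~\cite{WW}. We follow the form in which Cranston and Liu~\cite{CL} use it
for proper conflict-free coloring. One shows by induction that each new vertex
multiplies the number of good partial colorings by at least $\beta$. If a
violation can be reconstructed in at most $h$ ways after $k$ colors are erased,
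then excluding it costs only $h\beta^{1-k}$ colors from each list.

A vertex of a tree can lie on about $\Delta^{2n-1}$ paths with $2n$ vertices, so
a direct application gives a bound that is polynomial in $\Delta$. Instead we
count colorings of paths from the root, with an adversary choosing the next
child at each step. (Rosenfeld also counts against an adversary in his work on
the nonrepetitive game~\cite{R2}.)

Fix a rooted tree $T$ and a list-assignment $L$. The \emph{depth} of a vertex
$x$ is the number of vertices on the path from the root to $x$. A \emph{state}
of depth $d$ is a pair $(x,w)$, where $x$ has depth $d$ and $w=w_1\cdots w_d$ is
the word of some $L$-coloring of that path. We say that this state \emph{ends}
at $x$. There is also an \emph{empty state} of depth $0$, which ends at a dummy
vertex whose only child is the root. If deleting the last $k$ vertices and
letters from a state $\tau$ gives $\sigma$, then $\sigma$ is a \emph{prefix} of
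$\tau$, and $\tau$ is a \emph{$k$-extension} of $\sigma$. This extension is
\emph{through $y$} if $y$ is the deleted vertex of least depth.

A \emph{constraint} of depth $d$ is a triple $(\B,k,h)$, where $\B$ is a set of
states of depth $d$, and $k$ and $h$ are positive integers with $k\le d$. A
\emph{system} is a finite collection of constraints. A state is \emph{clean} if
neither it nor any of its prefixes lies in the set $\B$ of any constraint in the
system. An $L$-coloring of $T$ is \emph{clean} if the state it induces at each
vertex is clean. The system is \emph{admissible} if each of its constraints
$(\B,k,h)$, say of depth $d$, satisfies the following.
\begin{quote}
For every clean state $\sigma$ of depth $d-k$ and every vertex $y$, at most $h$
distinct words occur among the $k$-extensions of $\sigma$ through $y$ that lie
in $\B$.
\end{quote}
Adding constraints can only shrink the set of clean states, so a union of
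admissible systems is admissible. Here is our key lemma. It places no
restriction on the degrees in $T$.

\begin{lem}\label{rosenfeld}
Fix an admissible system, a real number $\beta>0$, and positive integers $a$ and
$\gamma$. Suppose that, for every $d$,
\begin{align}
a\ge\beta+\sum_{(\B,k,h)\text{ of depth }d}h\beta^{1-k}.\label{main-hyp}
\end{align}
If $L$ is an $(a+\gamma-1)$-assignment, then $T$ has at least $\gamma^{|V(T)|}$
clean $L$-colorings.
\end{lem}

\begin{proof}
Working upward from the leaves, call a state $(x,w)$ \emph{doomed} if either it
is not clean, or $x$ has a child $y$ such that $(y,wc)$ is doomed for at least
$a$ colors $c\in L(y)$. If the empty state is not doomed, then we can color $T$
from the root down without creating a doomed state, and we have at least
$\gamma$ choices at each vertex. This gives the desired colorings. So suppose
that the empty state is doomed.

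We define sets $S_0,S_1,\ldots$ of clean doomed states. Let $S_0$ consist of the
empty state. For each $(x,w)\in S_{d-1}$, choose one child $y$ of $x$ and
exactly $a$ colors $c$ such that $(y,wc)$ is doomed. Call the resulting
$a|S_{d-1}|$ states the \emph{candidates} of depth $d$, and let $S_d$ consist of
those that are clean. By induction, distinct candidates of depth $d$ have
distinct words. We prove, also by induction, that for all $d\ge1$,
\begin{align}
|S_d|\ge\beta|S_{d-1}|.\label{key-ineq}
\end{align}

The proper prefixes of a candidate are clean. So a candidate of depth $d$ that
is not clean lies in $\B$ for some constraint $(\B,k,h)$ of depth $d$, and it
extends some $\sigma\in S_{d-k}$. All candidates extending $\sigma$ go through
the child chosen for $\sigma$. Since their words are distinct, admissibility
shows that at most $h$ of them lie in $\B$. Applying the inductive hypothesis
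$k-1$ times gives $|S_{d-k}|\le\beta^{1-k}|S_{d-1}|$. Summing over the
constraints of depth $d$ and using~\eqref{main-hyp}, we get
$$|S_d|\ge a|S_{d-1}|-\sum h|S_{d-k}|
\ge\Big(a-\sum h\beta^{1-k}\Big)|S_{d-1}|\ge\beta|S_{d-1}|.$$
This proves~\eqref{key-ineq}. Hence $S_d\ne\emptyset$ for every $d$, which is
impossible because $T$ is finite.
\end{proof}

We always take $\beta=2$. The \emph{load} of a system is the maximum, over all
$d$, of the sum of $h2^{1-k}$ over its constraints of depth $d$. The next lemma
excludes a range of mirror pairs using a system of small load. We defer its
proof to Section~\ref{sec-mirror}.

\begin{lem}\label{mirror}
There exists $b_*$ with the following property. Let $b\ge b_*$ be an odd
integer, and let $M$ be a positive integer with $\log M\le b^{1/3}$. Suppose
that each vertex of $T$ has at most $\Delta$ children and a list of size exactly
$\ell$, where $\ell\ge2$. Let
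$$X:=\frac{\log(2^\ell\Delta)}{\log\big(b/(2\log b)\big)}.$$
Then there is an admissible system, with load at most $X+18\sqrt X$, for which
no clean $L$-coloring has a mirror pair of length at least $25b$ and reach at
most $M$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{general}]
We may assume that $\epsilon\le1$ and that each list has size exactly $\ell$.
Let $\eta:=\epsilon/6$ and $p:=\lceil1/\eta\rceil+1$. Throughout, $m$ is
sufficiently large in terms of $\epsilon$.

We first enforce (a). For each $n\ge1$, let $k_n:=\lceil n/m\rceil$. For each
depth $d\ge n+k_n$ that occurs in $T$, let $\B_{n,d}$ be the set of states of
depth $d$ whose last $n+k_n$ letters form a word with period $n$. The last $k_n$
letters of such a state are determined by the earlier ones. So the constraints
$(\B_{n,d},k_n,1)$ form an admissible system, with load at most
$\sum_{n\ge1}2^{1-k_n}=2m$. Each of its clean colorings satisfies (a).

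Now we enforce (b). Let $b_0$ be the largest odd integer that is at most $m/25$.
For $j\ge0$, let $b_{j+1}:=b_j^{\,p}$ and $M_j:=(25b_{j+1})^2$. Since $m$ is
large, $b_j\ge b_*$ and $\log M_j\le b_j^{1/3}$ for all $j$. For each $j$ with
$25b_j\le|V(T)|$, add the system given by Lemma~\ref{mirror} for $b_j$ and
$M_j$. Every $t\ge m$ satisfies $25b_j\le t<25b_{j+1}$ for some $j$, and then
$t^2\le M_j$. So each clean coloring satisfies (b).

It remains to bound the total load. Let $Y:=(1+\eta)\log(2^\ell\Delta)/\log m$.
As $m\to\infty$, we have $\log(b_j/(2\log b_j))=(1-o(1))p^j\log m$, uniformly in
$j$. So the value of $X$ for $b_j$ is at most $Yp^{-j}$. Since
$p/(p-1)\le1+\eta$ and $p\ge4$, the total load is at most
$$2m+(1+\eta)Y+36\sqrt Y\le2m+(1+2\eta)Y+324/\eta.$$
Thus~\eqref{main-hyp} holds with $\beta=2$ and some integer $a$ such that
$$a\le3m+(1+2\eta)Y\le3m+(1+4\eta)\frac{\log\Delta}{\log m}+\eta\ell.$$
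Our hypothesis on $\ell$ now gives
$a+\gamma\le\big(\frac{1+4\eta}{1+\epsilon}+\eta\big)\ell\le\ell$, so
Lemma~\ref{rosenfeld} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Root $T$ at any vertex. Let $m:=\lfloor\lambda/\log\lambda\rfloor$ and
$\gamma:=\lceil\epsilon\lambda/4\rceil$. Since $m=o(\lambda)$ and
$\log m=(1-o(1))\log\log\Delta$, for large $\Delta$ we have
$$\Big(1+\frac\epsilon4\Big)\Big(\frac{\log\Delta}{\log m}+3m+\gamma\Big)
=\Big(1+\frac\epsilon4\Big)\Big(1+\frac\epsilon4+o(1)\Big)\lambda
\le(1+\epsilon)\lambda.$$
So Theorem~\ref{general} gives at least $\gamma^{|V(T)|}$ $L$-colorings that
satisfy (a) and (b). We show that each is nonrepetitive.

Suppose that the word of a path $v_1\cdots v_{2n}$ is a square. By reversing the
path if necessary, assume that its vertex of least depth is $v_{n+g}$, where
$1\le g\le n$. The path $v_{n+g}\cdots v_1$ is descending and its word has
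period $n$. So (a) gives $n>mg$. Let $t:=n-g$. Now $t\ge(m-1)g+1$, so $t\ge m$
and $n\le2t\le t^2$. The descending paths $v_nv_{n-1}\cdots v_{g+1}$ and
$v_{n+g+1}\cdots v_{2n}$ form a mirror pair of length $t$. Both lie within
distance $n$ below $v_{n+g}$, which contradicts (b).
\end{proof}

\section{Constraints That Exclude Mirror Pairs}\label{sec-mirror}

It remains to prove Lemma~\ref{mirror}. We will choose a random set of
\emph{marked} words. We require that every long descending path contain marked
words when read downward, and contain none in the corresponding positions when
read upward. Each requirement rejects a given state with only a small
probability.

In a large tree, there will still be states from which some child has all of its
colors rejected. So we reject those states too, then the states that lead to too
many of them, and so on. The rejection probability falls doubly exponentially
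with the number of rounds, until a union bound shows that no further state needs
to be rejected. Later rounds look further ahead, so the factor $2^{1-k}$ from
Lemma~\ref{rosenfeld} makes their total load small.

Throughout this section, $T$, $L$, $\Delta$, and $\ell$ are as in
Lemma~\ref{mirror}, and $D:=2^\ell\Delta$. Note that $D\ge4$ and
$D\ge\ell\Delta$.

\subsection{Looking Ahead}

A \emph{schedule} is a sequence $(k_1,h_1),\ldots,(k_J,h_J)$ of pairs of
positive integers. Let $K_i:=k_1+\cdots+k_i$, with $K_0:=0$. The \emph{length}
of the schedule is $K:=K_J$, and its \emph{cost} is $\sum_ih_i2^{1-k_i}$. Given
$s>0$, define its \emph{exponents} by $s_0:=s$ and
$$s_i:=\begin{cases}h_is_{i-1}-1&\text{if }k_i=1,\\
h_i(s_{i-1}-k_i)&\text{if }k_i\ge2.\end{cases}$$

Let $\A_0$ be a set of states of depth $d$, where $d\ge K$. We define its
\emph{lookahead sets} $\A_1,\ldots,\A_J$ as follows. A state $\sigma$ of depth
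$d-K_i$ lies in $\A_i$ if, for some vertex $y$, at least $h_i$ distinct words
occur among the $k_i$-extensions of $\sigma$ through $y$ that lie in $\A_{i-1}$.

\begin{lem}\label{lookahead}
Let $(Z_u)$ be independent random variables indexed by the words $u$ of length
$K$, and let $\A_0$ be a random set of states of depth $d$. Suppose that, for
each state $(x,w)$ of depth $d$, the event $(x,w)\in\A_0$ has probability at
most $D^{-s}$ and is determined by $Z_u$, where $u$ consists of the last $K$
letters of $w$. Then $\Pr[\sigma\in\A_i]\le D^{-s_i}$ for every $i$ and every
state $\sigma$ of depth $d-K_i$.
\end{lem}

\begin{proof}
Whether a state $\tau$ of depth $d-K_i$ lies in $\A_i$ depends only on which of
its extensions lie in $\A_0$. So this event is determined by those $Z_u$ for
which $u$ begins with the last $K-K_i$ letters of $\tau$.

We use induction on $i$, and the case $i=0$ holds by hypothesis. Let $i\ge1$,
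and consider $k_i$-extensions $\tau_1,\ldots,\tau_{h_i}$ of $\sigma$ with
distinct words. Any two of these words differ in their last $k_i$ letters, and
$k_i\le K-K_{i-1}$. So the events $\tau_j\in\A_{i-1}$ are determined by disjoint
sets of variables. Hence they all occur with probability at most
$D^{-h_is_{i-1}}$.

If $k_i=1$, then there are at most $\Delta\binom\ell{h_i}\le D$ ways to choose
these extensions through a common vertex. If $k_i\ge2$, then $\sigma$ has at
most $(\Delta\ell)^{k_i}\le D^{k_i}$ extensions of this depth, so there are at
most $D^{k_ih_i}$ ways. In each case, the union bound gives $D^{-s_i}$.
\end{proof}

\begin{lem}\label{schedule}
For each real number $s>0$ and each positive integer $r$, there is a schedule
with cost at most $1/s+18/\sqrt s$, with length at most $2+r(r+s+2)$, and with
final exponent $s_J\ge2^r$.
\end{lem}

\begin{proof}
First assume that $s\ge4$. Let $\kappa:=\lfloor s/2\rfloor$, and use the $r$
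pairs $(\kappa,4),(\kappa+1,4),\ldots,(\kappa+r-1,4)$. Whenever $k\ge2$ and
$s'\ge2k$, we have $4(s'-k)\ge2s'\ge2(k+1)$. So each step at least doubles the
exponent, and $s_J\ge2^r$. The length is at most $r(\kappa+r)$, and the cost is
at most
$$16\cdot2^{-\kappa}\le32\cdot2^{-s/2}\le16/\sqrt s.$$

Assume instead that $s<4$. Begin with the pair $(1,\lceil1/s+1/\sqrt s\rceil)$,
which gives $s_1\ge\sqrt s$. Next use $(1,\lceil5/\sqrt s\rceil)$, which gives
$s_2\ge4$. Finish with the $r$ pairs above for $\kappa=2$, which have cost at
most $4$ and again double the exponent at each step. The length is at most
$2+r(r+2)$, and the cost is at most $1/s+6/\sqrt s+6\le1/s+18/\sqrt s$.
\end{proof}

\subsection{Proof of Lemma~\ref{mirror}}

We choose the marked words separately in overlapping pieces of $T$. For each
integer $i\ge0$ and each vertex $z$ of depth $iM+1$, the \emph{$M$-region} $R_z$
is the set of descendants of $z$ with depth at most $(i+2)M$. It is \emph{even}
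or \emph{odd} according to the parity of $i$. We use two immediate properties.
\begin{itemize}
\item[(R1)] Regions of the same parity are disjoint. Moreover, those of one
parity that contain vertices of a given depth all have their top vertices at the
same depth.
\item[(R2)] For each vertex $v$, some region contains all descendants of $v$ at
distance at most $M$ from $v$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{mirror}]
Let $\delta:=(2\log b)/b$ and $s:=1/X$. So $\delta=D^{-s}$ and $s\le\log b$.
Apply Lemma~\ref{schedule} with $r:=\lceil\log_2(3M)\rceil$. Since
$r=O(b^{1/3})$ and $b$ is large, we get a schedule with cost at most
$X+18\sqrt X$, with length $K\le b$, and with $s_J\ge3M$.

Partition the positive integers into consecutive intervals of size $5b$, called
\emph{blocks}. Fix an $M$-region $R_z$. Let $\rho_z:=0$ if $R_z$ is even, and
$\rho_z:=2$ if it is odd.

Consider all words, over the colors in the lists, whose length is greater than
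$b$ and at most $5b$. Declare each of them \emph{banned} with probability
$\delta$, independently. Call a word of length $5b$ \emph{marked} if, for some
residue class modulo $4$, none of its prefixes with length in that class is
banned. Each class contains exactly $b$ of the lengths $b+1,\ldots,5b$. So a
given word of length $5b$ is marked with probability at most
$$4(1-\delta)^b\le4b^{-2}\le\delta.$$

Call a depth $d$ \emph{active} for $z$ if $R_z$ has a vertex of depth $d$, and
$d\ge\dep(z)+b$, and $d$ is congruent to $\rho_z$ or $\rho_z+1$ modulo $4$. For
each active $d$, we define a set $\A_0(z,d)$ of states $(x,w)$ of depth $d$ with
$x\in R_z$.
\begin{itemize}
\item[(i)] Suppose that $d\equiv\rho_z\pmod4$, and let $f$ be the least element
of the block containing $d$. Put $(x,w)$ in $\A_0(z,d)$ if $f\ge\dep(z)$ and the
word $w_fw_{f+1}\cdots w_d$ is banned.
\item[(ii)] Suppose that $d\equiv\rho_z+1\pmod4$. Put $(x,w)$ in $\A_0(z,d)$ if
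$d-5b+1\ge\dep(z)$ and the word $w_dw_{d-1}\cdots w_{d-5b+1}$ is marked.
\end{itemize}

In both cases, each state is included with probability at most $\delta$. Fix
$d$, and let $u$ be a word of length $K$. In case (i), let $Z_u$ record which of
the words that end with $u$ are banned. In case (ii), let $Z_u$ record which of
the words that begin with the reverse of $u$ are banned. In each case the
variables $Z_u$ are independent. Only words of length greater than $b$ can be
banned, and $b\ge K$, so the hypothesis of Lemma~\ref{lookahead} holds. Let
$\A_1(z,d),\ldots,\A_J(z,d)$ be the lookahead sets. Each state lies in
$\A_J(z,d)$ with probability at most $D^{-3M}$.

Since $d-K\ge\dep(z)$, every state in these sets ends in $R_z$. Membership in
$\A_0(z,d)$ does not depend on the letters at depths less than $\dep(z)$, so
neither does membership in any $\A_i(z,d)$. If we ignore those letters, then at
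most $(\Delta\ell)^{2M}\le D^{2M}$ states of a given depth end in $R_z$. There
are at most $2M$ active depths, and
$$2M\cdot D^{2M}\cdot D^{-3M}\le2M\cdot4^{-M}<1.$$
So we can choose the banned words for $R_z$ such that $\A_J(z,d)=\emptyset$ for
every active $d$. Make such a choice for each region.

Now we define the system. For each $d$ that is active for some $z$, let
$\A_i(d)$ be the union of $\A_i(z,d)$ over all such $z$, and include the
constraints
$$(\A_{i-1}(d),k_i,h_i)\qquad\text{for }i\in[J].$$
The $i$th of these has depth $d-K_{i-1}$. So at each depth there is at most one
constraint for each $i$, and the load is at most the cost of the schedule.

To check admissibility, let $\sigma$ be a clean state of depth $d-K_i$. The
residue of $d$ modulo $4$ determines the parity of the regions for which $d$ is
active. By (R1), their top vertices have a common depth, which is at most $d-K$.
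So at most one of these regions, say $R_z$, contains the end of a
$k_i$-extension of $\sigma$. If there is none, then there is nothing to check.
Otherwise $\sigma\notin\A_i(z,d)$: when $i<J$ this holds because $\sigma$ is
clean, and when $i=J$ it holds because the set is empty. Hence, through each
vertex $y$, fewer than $h_i$ words occur among the $k_i$-extensions of $\sigma$
in $\A_{i-1}(d)$. Thus the system is admissible.

Finally, suppose that a clean coloring has a mirror pair $P,Q$ of length
$t\ge25b$ and reach at most $M$. By (R2), both paths lie in some region $R_z$.
The depths of the vertices of $P$ include four consecutive blocks. Let
$P_1,\ldots,P_4$ be the corresponding subpaths. By (i), no prefix of the word of
$P_j$ that ends at a depth congruent to $\rho_z$ modulo $4$ is banned for $R_z$.
So the word of each $P_j$ is marked for $R_z$.

Match the $i$th vertex of $P$ with the $(t+1-i)$th vertex of $Q$, and let $y_j$
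be the vertex matched with the first vertex of $P_j$. Reading $5b$ colors upward
along $Q$, starting at $y_j$, gives the word of $P_j$. The depths of
$y_1,\ldots,y_4$ form an arithmetic progression with odd difference $\pm5b$. So
some $y_j$ has depth $d\equiv\rho_z+1\pmod4$. By (ii), the state at this vertex
lies in $\A_0(z,d)$, which contradicts that the coloring is clean.
\end{proof}

\section{Fractional Powers}\label{sec-frac}

In this section we prove Theorem~\ref{fractional}. Theorem~\ref{general}, with
$m$ constant, excludes long $\alpha$-powers. To exclude the short ones, we first
shrink the lists by the standard method of partitioning the colors at random.

\begin{lem}\label{sublists}
Let $M\ge1$ and $\Delta\ge2$ be integers, and let $\ell\ge128M^3\log\Delta$. Let
$T$ be a rooted tree in which each vertex has at most $\Delta$ children, and let
$L$ be an $\ell$-assignment for $T$. There are sublists $L'(v)\subseteq L(v)$,
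each of size at least $\ell/(4M)^2$, such that $L'(u)\cap L'(v)=\emptyset$
whenever $u$ and $v$ have different depths and lie in a common $M$-region.
\end{lem}

\begin{proof}
Consider an even region. Give each color an independent uniformly random label
in $[2M]$, and let each vertex in the $i$th level of the region keep its colors
with label $i$. By the Chernoff bound, a list of size $n$ keeps fewer than
$n/(4M)$ colors with probability at most $\exp(-n/(16M))$. This is at most
$\Delta^{-2M}$ when $n\ge32M^2\log\Delta$. The region has fewer than
$\Delta^{2M}$ vertices, so some labeling leaves each of them at least a $1/(4M)$
fraction of its list. By (R1), we can do this in all even regions at once. Each
list still has size at least $32M^2\log\Delta$, so we can then do the same in
all odd regions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fractional}]
We begin with the upper bound. Let $m:=\max\{\lceil m_0\rceil,9\}$, where $m_0$
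is given by Theorem~\ref{general} for $\epsilon=1$, and let $M:=9m$. Root $T$,
and suppose that its lists have size at least $C\log\Delta$, where $C$ is a
sufficiently large absolute constant. Apply Lemma~\ref{sublists}. Then apply
Theorem~\ref{general} to the sublists, with $\gamma=1$, to get a coloring that
satisfies (a) and (b).

Suppose that the word of some path is an $\alpha$-power. Since $\alpha>3/2$,
there is a path $v_1\cdots v_{n+g}$ whose word has period $n$, where
$1\le n<2g$. Let $v_q$ be its vertex of least depth. Partition $[g]$ into three
intervals, according as $i+n\le q$, or $i<q<i+n$, or $i\ge q$. One of them, $I$,
has size $t\ge g/3$.

If $I$ is the first or the third, then some descending path with $n+t$ vertices
has a word with period $n$. Since $n<6t\le mt$, this contradicts (a). So $I$ is
the second, and the vertex sets $\{v_i:i\in I\}$ and $\{v_{i+n}:i\in I\}$ form a
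mirror pair of length $t$ and reach less than $9t$. As $m\ge9$, property (b)
gives $t<m$. Hence $n+g<9m=M$, and by (R2) the whole path lies in an $M$-region.
By the choice of the sublists, $v_i$ and $v_{i+n}$ have the same depth for each
$i\in[g]$. That is, $2i+n=2q$ for each $i\in[g]$. So $g=1$ and $n$ is even,
which contradicts $n<2g$.

For the lower bound, fix a positive integer $t$ with $2t+1\ge\alpha(t+1)$.
Consider any coloring, from its lists, of the tree $T(4t\ell,\ell,t)$ defined in
the proof of Proposition~\ref{lower}. Choose a uniformly random word $u$ of
length $t$. With probability at least $1/2$, we can trace $u$ to the right from
the root and also trace its reverse to the left. So some path has word $ucu$,
where $c$ is the color of the root, and this word is an $\alpha$-power. The
maximum degree is at most $2\binom{4t\ell}\ell+1\le(24t)^\ell$. Hence
$f_\alpha(\Delta)>\lfloor\log\Delta/\log(24t)\rfloor$.
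\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AGHR} N.~Alon, J.~Grytczuk, M.~Ha\l uszczak, and O.~Riordan.
Nonrepetitive colorings of graphs. \emph{Random Structures Algorithms},
21:336--346, 2002.

\bibitem{BGKNP} B.~Bre\v{s}ar, J.~Grytczuk, S.~Klav\v{z}ar, S.~Niwczyk, and
I.~Peterin. Nonrepetitive colorings of trees. \emph{Discrete Math.},
307:163--172, 2007.

\bibitem{CL} D.~W. Cranston and C.-H. Liu. Proper conflict-free coloring of
graphs with large maximum degree. \emph{SIAM J. Discrete Math.}, 38, 2024.

\bibitem{DJKW} V.~Dujmovi\'c, G.~Joret, J.~Kozik, and D.~R. Wood. Nonrepetitive
colouring via entropy compression. \emph{Combinatorica}, 36:661--686, 2016.

\bibitem{FOOZ} F.~Fiorenzi, P.~Ochem, P.~Ossona de Mendez, and X.~Zhu. Thue
choosability of trees. \emph{Discrete Appl. Math.}, 159:2045--2049, 2011.

\bibitem{GJKM} A.~G\k{a}gol, G.~Joret, J.~Kozik, and P.~Micek. Pathwidth and
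nonrepetitive list coloring. \emph{Electron. J. Combin.}, 23(4):P4.40, 2016.

\bibitem{GPZ} J.~Grytczuk, J.~Przyby\l o, and X.~Zhu. Nonrepetitive list
colourings of paths. \emph{Random Structures Algorithms}, 38:162--173, 2011.

\bibitem{KM} J.~Kozik and P.~Micek. Nonrepetitive choice number of trees.
\emph{SIAM J. Discrete Math.}, 27:436--446, 2013.

\bibitem{OV} P.~Ochem and E.~Vaslet. Repetition thresholds for subdivided graphs
and trees. \emph{RAIRO Theor. Inform. Appl.}, 46:123--130, 2012.

\bibitem{R1} M.~Rosenfeld. Another approach to non-repetitive colorings of
graphs of bounded degree. \emph{Electron. J. Combin.}, 27(3):P3.43, 2020.

\bibitem{R2} M.~Rosenfeld. Ann wins the nonrepetitive game over four letters and
the erase-repetition game over six letters. \emph{European J. Combin.}, 118,
2024.

\bibitem{R3} M.~Rosenfeld. Avoiding squares over words with lists of size three.
arXiv:2611.26768, 2026.

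\bibitem{Thue} A.~Thue. \"Uber unendliche Zeichenreihen. \emph{Norske Vid.
Selsk. Skr. I. Mat. Nat. Kl. Christiania}, 7:1--22, 1906.

\bibitem{WW} I.~M. Wanless and D.~R. Wood. A general framework for hypergraph
coloring. \emph{SIAM J. Discrete Math.}, 36:1663--1677, 2022.

\bibitem{Wood} D.~R. Wood. Nonrepetitive graph colouring. \emph{Electron. J.
Combin.}, Dynamic Survey DS24, 2021.

\end{thebibliography}}

\end{document}
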